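\documentclass[envcountsame,11pt]{llncs}
\usepackage{amsmath,amssymb,graphicx}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cs}{2^{\omega}}
\newcommand{\uh}{\mathord{\upharpoonright}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\TMR}{\ensuremath{\mathbf{TMR}}}
\newcommand{\TPR}{\ensuremath{\mathbf{TPR}}}
\newcommand{\TIR}{\ensuremath{\mathbf{TIR}}}
\newcommand{\PMR}{\ensuremath{\mathbf{PMR}}}
\newcommand{\PPR}{\ensuremath{\mathbf{PPR}}}
\newcommand{\PIR}{\ensuremath{\mathbf{PIR}}}
\newcommand{\KLR}{\ensuremath{\mathbf{KLR}}}
\newcommand{\MLR}{\ensuremath{\mathbf{MLR}}}
\newcommand{\vsub}{\rotatebox{90}{$\subsetneq$}}

\begin{document}

\title{Sharp complexity bounds for\\ non-monotonic randomness notions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A betting strategy is non-monotonic if it may visit the bits of a sequence out
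of order, and adaptive if the order may depend on the bits seen. Bienvenu,
H\"olzl, Kr\"aling and Merkle classified the randomness notions given by
non-adaptive strategies by means of the Kolmogorov complexity of initial
segments. The adaptive notion, Kolmogorov-Loveland (KL) randomness, was recently
separated from Martin-L\"of randomness by Liu and Meng.

We determine exactly how compressible a KL-random sequence can be. For
non-decreasing~$g$, all KL-random sequences $A$ satisfy
$\K(A\uh n)\ge n-g(n)-O(1)$ if and only if $g$ is bounded below by an unbounded
non-decreasing computable function. The best general bound known before was
$n-o(n)$. In contrast, a sequence that defeats all non-adaptive strategies can
have infinitely many prefixes of complexity about $\log n$. This extends the
classification to all notions from computable to Martin-L\"of randomness in
that hierarchy. We also prove that every $\Delta^0_2$ KL-random sequence is
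Martin-L\"of random, while this fails for $\Delta^0_4$ sequences.
\end{abstract}

\section{Introduction}

An infinite binary sequence may be called random because no effective gambler
can earn an unbounded amount by fair bets on its bits, or because its initial
segments cannot be compressed. The class \MLR\ of Martin-L\"of random sequences
has an exact description of the second kind: by the Levin--Schnorr theorem,
$A\in\MLR$ if and only if $\K(A\uh n)\ge n-O(1)$, see~\cite{DH}. Notions
defined by computable gamblers tolerate some compression, and the amount they
tolerate is a natural measure of their strength.

The most powerful gamblers considered here choose the next position to bet on in
the light of the bits seen so far. They were introduced by Muchnik, Semenov and
Uspensky~\cite{MSU} and define the class \KLR\ of Kolmogorov-Loveland random
sequences. Miller and Nies~\cite{MN} proposed to fix the order of the positions
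in advance. The order can be monotonic, a permutation or an injection, and the
bets can be total or partial computable, which gives six classes. Kastermans and
Lempp~\cite{KL} showed that the smallest of them, \PIR, is larger than \MLR.
Bienvenu, H\"olzl, Kr\"aling and Merkle~\cite{BHKM} then determined all
inclusions among the six, deriving each separation from bounds on initial
segment complexity. Recently Liu and Meng~\cite{LM} proved $\KLR\ne\MLR$,
solving a long-standing problem. Figure~\ref{fig:known} collects these results.

\begin{figure}[h]
\centering
\fbox{\begin{tabular}{r|ccccccccc}
 & monotonic && permutation && injection && adaptive &&\\ \hline
total\, & \TMR & $=$ & \TPR & $\supsetneq$ & \TIR &&&&\\
 & \vsub && \vsub && \vsub &&&&\\
partial\, & \PMR & $\supsetneq$ & \PPR & $\supsetneq$ & \PIR & $\supseteq$ &
\KLR & $\supsetneq$ & \MLR
\end{tabular}}
\caption{Inclusions established in earlier work}\label{fig:known}
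\end{figure}

For the two classes closest to \MLR, the possible complexities were not known.
Muchnik~\cite{MSU} showed that $A\notin\PPR$ if $\K(A\uh n)\le n-h(n)$ for some
computable order $h$ and \emph{all}~$n$. Compression at \emph{infinitely many}
lengths is much harder to exploit, and sequences in \PPR\ can have infinitely
many prefixes of almost no complexity~\cite{BHKM}. For $A\in\KLR$, Merkle,
Miller, Nies, Reimann and Stephan~\cite{MMNRS} proved $\K(A\uh n)\ge n-o(n)$.
Under the additional assumption that $A$ is $\Delta^0_2$, they obtained the
bound $n-h(n)$ for every computable order~$h$, and showed that both halves of
any computable splitting of $A$ are Martin-L\"of random. As for the sequences in
$\KLR\setminus\MLR$, Kjos-Hanssen~\cite{KH} showed that one of them is
computable from~$\emptyset^{(5)}$.

We obtain the following results.
\begin{enumerate}
\item Every $A\in\KLR$ satisfies $\K(A\uh n)>n-h(n)$ for every computable order
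$h$ and almost all $n$ (Theorem~\ref{thm:lower}). This is optimal: the bound
fails for every non-decreasing function that has no computable order below it
(Theorem~\ref{thm:upper}).
\item For every order $h$, some $A\in\PIR$ has $\C(A\uh n)\le\log n+h(n)$ for
infinitely many $n$ (Theorem~\ref{thm:pir}). This is optimal up to
$O(\log\log n)$, and shows that the one undecided inclusion in
Figure~\ref{fig:known} is strict.
\item No sequence in $\KLR\setminus\MLR$ is computable from $\emptyset'$
(Theorem~\ref{thm:delta2}), but one is computable from $\emptyset'''$
(Theorem~\ref{thm:jump}).
\end{enumerate}
So adaptivity alone raises the guaranteed complexity from about $\log n$ to
almost~$n$. The resulting classification is Theorem~\ref{thm:main}.

The new idea behind Theorem~\ref{thm:lower} is to let bits of the sequence
itself choose a splitting, to which the timing argument of~\cite{MSU,MMNRS} is
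then applied. The optimality half, Theorem~\ref{thm:upper}, owes much more to
recent work. It follows the plan of Liu and Meng, who impose constraints on
disjoint finite sets of positions. It uses congruences as Petrovi\'c~\cite{P}
does. The observation that the size of a constraint can be chosen to suit a
given non-computable function is Kjos-Hanssen's~\cite{KH}, who used it for
lowness; Theorem~\ref{thm:upper} could presumably be extracted from his proof as
well. We give a self-contained and shorter argument, based on a point of minimal
norm and a single potential, which also yields Theorem~\ref{thm:jump}.

\paragraph{Notation.}
We write $A\uh I$ for the bits of $A\in\cs$ at the positions in $I\subseteq\N$,
and $A\uh n$ for the prefix of length~$n$. The uniform measure on $\cs$ is $\mu$.
For a string $w$, $[w]$ is the set of its infinite extensions and
$\mathbb{E}[f\mid w]$ is the $\mu$-average of $f$ over~$[w]$. Plain and
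prefix-free complexity are denoted by $\C$ and $\K$, and logarithms are binary.
An \textbf{order} is an unbounded non-decreasing function from $\N$ to~$\N$.

\section{Adaptive and non-adaptive strategies}\label{sec:strategies}

\begin{definition}
A \textbf{martingale} is a possibly partial function $d$ from strings to
non-negative rationals such that, whenever one of $d(w0)$, $d(w1)$ is defined,
so are the other one and $d(w)$, and $d(w0)+d(w1)=2d(w)$. A \textbf{strategy}
is a pair $b=(d,\sigma)$, where the scan rule $\sigma$ maps strings to
positions. Having seen the string $w$ of bits of $X$, it has capital $d(w)$ and
next visits position $\sigma(w)$. It \textbf{succeeds} on $X$ if it makes
infinitely many moves, visits no position twice, and has unbounded capital.
\end{definition}

The class \KLR\ consists of the sequences on which no total computable strategy
succeeds. Allowing partial computable strategies gives the same
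class~\cite{Merkle,MMNRS}. A strategy is non-adaptive if $\sigma(w)=\pi(|w|)$
for a computable injection~$\pi$. In the names of the six non-adaptive classes,
the first letter says whether $d$ is total or partial computable, and the second
whether $\pi$ is the identity (M), a permutation (P) or any injection~(I).

Both of our constructions use bounded versions of strategies. Let $b=(d,\sigma)$
be a strategy that never repeats a position, let $F\subseteq\N$ be finite, and
let $\alpha\in(0,1]$ be rational. The \textbf{capped version} of $b$ with
parameters $(F,\alpha)$ uses the same scan rule and starts with
capital~$\alpha$. It does not bet at positions in~$F$. Elsewhere it multiplies
its capital by the same factor as the martingale $1+d$ does, until its capital
exceeds~$1$; from then on it does not bet. If it gets \emph{stuck} because its
next move is undefined, it keeps its last capital.

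Let $Z^t(X)\in[0,2]$ be its capital after $t$ moves on $X$, and let
$Z=\liminf_t Z^t$. The omitted factors are at most $2$ each. Hence, if $b$
succeeds on $X$, then $Z>1$ on a neighbourhood of~$X$. The convergence theorem
for bounded martingales gives the following fact.

\begin{lemma}\label{lem:fair}
Let $\rho$ be a probability measure on $\cs$ and $R$ an event determined by the
first $t$ moves. Suppose that on $R$ every later bet is placed on a bit that,
under $\rho$, is fair and independent of all other bits. Then
$\int_R Z\,d\rho=\int_R Z^t\,d\rho$.
\end{lemma}

\section{Randomness based on non-adaptive strategies}

It is shown in~\cite[Section~3.3]{BHKM} that every $A\in\TIR$ satisfies
$\C(A\uh 2^k\mid k)>k-3\log k$ for almost all~$k$. Consequently
\begin{equation}\label{eq:tir}
\C(A\uh n)\ge\log n-3\log\log n-O(1)\qquad\text{for all }A\in\TIR .
\end{equation}
We show that even the smallest non-adaptive class guarantees hardly more.

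\begin{theorem}\label{thm:pir}
For every order $h$ there is $A\in\PIR$ such that $\C(A\uh n)\le\log n+h(n)$ for
infinitely many~$n$.
\end{theorem}

We diagonalize against expected capital, as in~\cite{BvMRSS,KL}, and, as in the
treatment of \TIR\ in~\cite{BHKM}, spend $\log n$ bits on learning which
positions below $n$ are ever visited. Partiality is handled by first passing to
a point of density.

\begin{proof}
List all partial injection strategies $b_i=(d_i,\pi_i)$, $i\ge1$, whose initial
capital is defined. We choose capped versions with parameters
$(\emptyset,\alpha_i)$ and limit capitals $Z_i$, and strings $w_k$, each properly
extending the previous one, such that
\begin{equation}\label{eq:pirinv}
\mathbb{E}[Z_1+\dots+Z_k\mid w_k]<1 .
\end{equation}
Then no $b_i$ succeeds on $A=\bigcup_k w_k$, for otherwise $Z_i>1$ on $[w_k]$
for all large~$k$.

Start with the empty string $w_0$, and suppose $w_{k-1}$ is given. Since
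$\int Z_k\,d\mu=\alpha_k$, we can choose $\alpha_k$ so small that
$W=Z_1+\dots+Z_k$ has average less than $1$ on $[w_{k-1}]$. Let $J_i$ be the set
of sequences on which the capped version of $b_i$ gets stuck. By the Lebesgue
differentiation theorem there is $X\in[w_{k-1}]$ with $W(X)<1$ such that the
averages of $W$ and of the indicators of $J_1,\dots,J_k$ over $[X\uh n]$
converge to their values at~$X$. Put $I=\{i\le k: X\notin J_i\}$. A sufficiently
long prefix $v$ of $X$ extends $w_{k-1}$ and has two properties. First, for
$i\le k$ outside $I$, the function $Z_i$ is a rational constant $z_i$ on~$[v]$.
Second,
\begin{equation}\label{eq:pirdense}
\mathbb{E}[W\mid v]+2\sum_{i\in I}\mu(J_i\mid [v])<1 .
\end{equation}

Let $N=2^m>|v|$ and $r=\sum_{i\in I}|\pi_i(\N)\cap[0,N)|\le kN$. From $N$ and
$r$ we compute a number $t$ such that each $\pi_i$ with $i\in I$ lists all its
values below $N$ within the first $t$ moves. By Lemma~\ref{lem:fair},
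$\mathbb{E}[Z_i\mid w]=\mathbb{E}[Z_i^t\mid w]$ for $i\in I$ and all $w$ of
length~$N$. Let $Y_i^s$ equal $Z_i^t$ on those sequences on which the first $t$
moves are computed within $s$ steps, and let it equal $2$ elsewhere. Put
$Y^s=\sum_{i\in I}Y_i^s+\sum_{i\notin I}z_i$. For $w$ of length $N$
extending~$v$, the number $\mathbb{E}[Y^s\mid w]$ is a computable rational upper
bound on $\mathbb{E}[W\mid w]$.

For large $s$ we have $Y_i^s=Z_i^t$ outside $J_i$, so
$\mathbb{E}[Y^s\mid v]<1$ by~\eqref{eq:pirdense}. A search therefore finds $s$
and an extension $w$ of $v$ of length $N$ with $\mathbb{E}[Y^s\mid w]<1$. Apart
from data independent of~$N$, the search needs only $r$, written with exactly
$m+k$ binary digits; the length of this string reveals~$N$. Thus
$\C(w)\le\log N+c$ with $c$ independent of~$N$. Choose $N$ with $h(N)\ge c$ and
let $w_k=w$. Then~\eqref{eq:pirinv} holds. \qed
\end{proof}

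\section{Randomness based on adaptive strategies}

\subsection{Sequences in \KLR\ are almost incompressible: random splittings}

\begin{theorem}\label{thm:lower}
Let $A\in\KLR$ and let $h$ be a computable order. Then $\K(A\uh n)>n-h(n)$ for
almost all~$n$.
\end{theorem}

Two strategies can exploit infinitely many compressible blocks, provided the
blocks are divided into two classes that both contain infinitely many
compressible ones. This is the argument behind the splitting theorem
of~\cite{MMNRS}. A computable division need not have this property. We
therefore let a spare bit of $A$ decide the class of each block. If the
resulting division is bad, then the spare bits can be predicted.

\begin{lemma}\label{lem:blocks}
Let $I_0,I_1,\dots$ be a computable sequence of disjoint finite intervals, and
$r_0,r_1,\dots$ a computable sequence of distinct positions outside
$\bigcup_jI_j$. Let $V_j\subseteq\{0,1\}^{|I_j|}$ be uniformly c.e.\ with
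$|V_j|\le4^{-j}2^{|I_j|}$. If $A\in\KLR$, then the set
$H=\{j:A\uh I_j\in V_j\}$ is finite.
\end{lemma}

\begin{proof}
Suppose that $H$ is infinite. Let $V_j[t]$ be the part of $V_j$ enumerated in
$t$ steps, and for $j\in H$ let $T(j)$ be the least $t$ with
$A\uh I_j\in V_j[t]$. For $c\in\{0,1\}$ put $H_c=\{j\in H:A(r_j)=c\}$. All
strategies below remember the bits they have read and never revisit a position.

\emph{Both $H_0$ and $H_1$ are infinite.} Suppose $H_{1-c}$ is finite. Consider
the strategy that in round $t$ reads the bits in $I_t$ without betting. Then,
for each $j\le t$ such that $A\uh I_j\in V_j[t]$ and $r_j$ is still unvisited,
it bets half of its capital on $A(r_j)=c$. It loses finitely many bets and wins
infinitely many, so it succeeds on~$A$, a contradiction.

\emph{Two further strategies.} For $c\in\{0,1\}$, the partial computable
strategy $b_c$ starts with capital~$2$ and sets aside $2^{-m}$ for each index
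$m$. It treats $m=0,1,2,\dots$ in turn. It reads $A(r_m)$, and passes to $m+1$
if this bit is~$c$. Otherwise it searches for a pair $(j,t)$ with
\[
j>m,\qquad A(r_j)=c,\qquad A\uh I_j\in V_j[t].
\]
During the search it does not bet, and it reads bits in an interval $I_j$ only
after seeing that $A(r_j)=c$. The search ends because $H_c$ is infinite, and
$I_m$ is still unvisited because $A(r_m)\ne c$. If $V_m[t]$ is non-empty, $b_c$
now divides the amount $2^{-m}$ evenly among its strings and scans $I_m$,
staking each share entirely on the successive bits of its string. If
$A\uh I_m\in V_m[t]$, this returns $2^{-m}2^{|I_m|}/|V_m[t]|\ge2^m$.

Given $m_0$, choose $m\in H\cap[m_0,\infty)$ with $T(m)$ minimal, and let
$c=1-A(r_m)$. The pair $(j,t)$ that $b_c$ finds for $m$ has $j\in H$ and $j>m$.
Hence $t\ge T(j)\ge T(m)$, and $b_c$ reaches capital at least~$2^m$. As $m_0$
was arbitrary, $b_0$ or $b_1$ succeeds on~$A$, a contradiction. \qed
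\end{proof}

\begin{proof}[of Theorem~\ref{thm:lower}]
Choose a computable sequence $0=n_0<n_1<\cdots$ with $h(n_{j+1})\ge n_j+2j$. Let
$O_j$ be the union of all $[w]$ with $n_{j+1}\le|w|<n_{j+2}$ and
$\K(w)\le|w|-h(|w|)$. By Kraft's inequality,
\[
\mu(O_j)\le 2^{-h(n_{j+1})}\sum_w2^{-\K(w)}\le2^{-n_j}4^{-j}.
\]
Put $I_j=[n_j,n_{j+2})$, $r_j=n_{j+2}$ and $V_j=\{X\uh I_j:X\in O_j\}$. The sets
$V_j$ are uniformly c.e. Membership in $O_j$ depends only on the first $n_{j+2}$
bits, so $|V_j|\le2^{n_{j+2}}\mu(O_j)\le4^{-j}2^{|I_j|}$.

When $j$ ranges over one residue class modulo~$3$, the intervals $I_j$ are
disjoint and the positions $r_j$ lie outside them. Lemma~\ref{lem:blocks},
applied to each of the three classes, shows that $A$ lies in only finitely
many~$O_j$. \qed
\end{proof}

\subsection{Building a sequence in \KLR\ that meets the bound}\label{sec:build}

\begin{theorem}\label{thm:upper}
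Let $g:\N\to\N$ be non-decreasing, and suppose that no computable order $h$
satisfies $h\le g$. Then there is $A\in\KLR$ such that for every $c$ there is
$N$ with $\K(A\uh N)\le N-g(N)-c$.
\end{theorem}

We shall prescribe the number of ones, modulo a large number, on infinitely many
finite sets of positions. A strategy that leaves many positions of such a set
unvisited cannot notice the constraint. A strategy that visits all of them does
so before the residue is chosen. The danger is a strategy that skips one set,
reads a later one, and then returns. The next lemma rules this out by making the
two kinds of behaviour consistent from set to set.

Let $b_1,b_2,\dots$ list the total computable strategies that never repeat a
position. It suffices to defeat these, since a strategy that is about to repeat
a position can instead stop betting and scan unvisited positions. Call a
function on $\cs$ \emph{$i$-determined} if it is a Borel function of the
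sequence of bits seen by~$b_i$. Its value does not change when bits not visited
by $b_i$ are altered. Let $\mathcal H$ be the Hilbert space of sequences
$f=(f_i)_{i\ge1}$, with $f_i$ being $i$-determined, under the norm
\[
\|f\|^2=\sum_{i\ge1}2^{-i}\int f_i^2\,d\mu .
\]
Let $u_{i,a}(X)$ be $1$ if $b_i$ never visits position $a$ on $X$, and $0$
otherwise. Then $u_a=(u_{i,a})_i\in\mathcal H$ has norm at most~$1$. For a
finite non-empty set $S$ let $u_S=(u_{i,S})_i$ be the average of the $u_a$ with
$a\in S$. So $u_{i,S}$ is the fraction of $S$ that $b_i$ leaves unvisited.

Let $Q_z$ be the closed convex hull of $\{u_a:a\ge z\}$, let $\varphi^z$ be its
element of least norm, and put $m_z=\|\varphi^z\|^2$. The $m_z$ increase to a
limit $m\le1$. Every $f\in Q_z$ satisfies
$\langle f-\varphi^z,\varphi^z\rangle\ge0$, and hence
$\|f-\varphi^z\|^2\le\|f\|^2-m_z$. In particular the $\varphi^z$ form a Cauchy
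sequence. Their limit $\varphi$ lies in every $Q_z$ and has $\|\varphi\|^2=m$.
By the triangle inequality,
\begin{equation}\label{eq:near}
m-m_z\le\delta^2,\quad f\in Q_z,\quad\|f\|^2\le m+3\delta^2
\quad\Longrightarrow\quad\|f-\varphi\|\le3\delta .
\end{equation}
Fix $i$-determined representatives $\varphi_i:\cs\to[0,1]$ of the components
of~$\varphi$. The following is a version of the pool lemma
of~\cite[Lemma~3]{LM}, with a different proof.

\begin{lemma}\label{lem:pool}
Let $k,z\in\N$ and $\varepsilon>0$. There are $\eta\in(0,1)$ and an algorithm
that, for every sufficiently large $s$, outputs a set
$S=S(s)\subseteq[z,\infty)$ of size $s$ such that for $1\le i\le k$,
\[
\mu(\varphi_i>0,\ u_{i,S}<\eta)\le\varepsilon
\qquad\text{and}\qquad
\mu(\varphi_i=0,\ u_{i,S}>0)\le\varepsilon .
\]
\end{lemma}

\begin{proof}
Choose $\eta$ with $\mu(0<\varphi_i<2\eta)\le\varepsilon/3$ for $i\le k$, and
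then $\delta>0$ with $9\cdot2^k\delta^2\le\eta^2\varepsilon/3$. Increase $z$ so
that $m-m_z\le\delta^2$. Choose $l\ge k$ with $2^{-l}\le\delta^2$, and rationals
$q,q_1,\dots,q_k$ with
\[
m<q<m+2\delta^2,\qquad
\mu(\varphi_i>0)<q_i<\mu(\varphi_i>0)+\varepsilon/3 .
\]
On input $s$, the algorithm searches for $S\subseteq[z,\infty)$ of size $s$ with
\begin{equation}\label{eq:search}
\sum_{i\le l}2^{-i}\int u_{i,S}^2\,d\mu<q,
\qquad \mu(u_{i,S}>0)<q_i\quad(i\le k).
\end{equation}
Running $b_1,\dots,b_l$ for more and more moves approximates the left-hand sides
from above, so these conditions are c.e.

Suppose $S$ satisfies~\eqref{eq:search}. Then $\|u_S\|^2\le m+3\delta^2$, so
$\|u_S-\varphi\|\le3\delta$ by~\eqref{eq:near}. Chebyshev's inequality gives
$\mu(\varphi_i\ge2\eta,\ u_{i,S}<\eta)\le\varepsilon/3$, and therefore
$\mu(\varphi_i>0,\ u_{i,S}<\eta)\le2\varepsilon/3$. It follows that
\[
\mu(\varphi_i=0,\ u_{i,S}>0)
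<q_i-\bigl(\mu(\varphi_i>0)-2\varepsilon/3\bigr)<\varepsilon .
\]

It remains to see that the search ends whenever $(\sqrt m+\sqrt{2/s})^2<q$. Fix
such an $s$ and let $\gamma>0$. As $\varphi$ lies in every $Q_{z'}$, there are
$\lceil1/\gamma\rceil$ finite convex combinations of the $u_a$, with disjoint
supports in $[z,\infty)$, each within $\gamma$ of~$\varphi$. Their average
$f=\sum_ap_au_a$ satisfies $\|f-\varphi\|\le\gamma$ and $p_a\le\gamma$ for
all~$a$. Draw $a_1,\dots,a_s$ independently with distribution $(p_a)$, and let
$v=(v_i)_i$ be the average of $u_{a_1},\dots,u_{a_s}$.

The expectation of $\|v-f\|^2$ is at most $1/s$, so with probability at least
$1/2$ we have $\|v\|\le\sqrt m+\gamma+\sqrt{2/s}$. The probability that two of
the $a_j$ coincide is at most $s^2\gamma$. The expectation of
$\mu(\varphi_i=0,\ v_i>0)$ is at most
$s\int_{\{\varphi_i=0\}}f_i\,d\mu\le s2^{i/2}\gamma$. For small $\gamma$,
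Markov's inequality now shows that with positive probability
$\{a_1,\dots,a_s\}$ has size $s$ and satisfies~\eqref{eq:search}. \qed
\end{proof}

We also need the standard fact that sums of many bits are nearly uniform
modulo~$M$.

\begin{lemma}\label{lem:mod}
For $M\ge2$, a sum of $r$ independent fair bits takes each residue modulo $M$
with probability between $(1-\theta)/M$ and $(1+\theta)/M$, where
$\theta=Me^{-r/M^2}$.
\end{lemma}

\begin{proof}
With $\zeta=e^{2\pi\mathrm{i}/M}$, the probability of residue $y$ is
$\frac1M\sum_{j<M}\zeta^{-jy}\bigl(\frac{1+\zeta^j}2\bigr)^r$. For $0<j<M$ we
have $|1+\zeta^j|/2\le\cos(\pi/M)\le e^{-1/M^2}$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:upper}]
At stage $n\ge1$ we choose a finite set $S_n$ lying above $S_1,\dots,S_{n-1}$,
and a non-empty \emph{constraint}
\[
E_n=\Bigl\{X:\sum_{a\in S_n}X(a)\equiv y_n\pmod{M_n}\Bigr\}.
\]
Let $\nu_n$ be $\mu$ conditioned on $E_1\cap\dots\cap E_n$, with $\nu_0=\mu$.
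Let $Z_i^t$ and $Z_i$ belong to the capped version of $b_i$ with parameters
$(S_1\cup\dots\cup S_{i-1},\,2^{-i-2})$. For $i\le n+1$ put
\[
G_{i,n}=\{\varphi_i>0\}\cup
\{X: b_i\text{ visits all of }S_i\cup\dots\cup S_n\text{ on }X\},
\]
so that $G_{n+1,n}=\cs$. The potential
\[
\Lambda_n=\sum_{i=1}^n\Bigl(2-\int_{G_{i,n}}(2-Z_i)\,d\nu_n\Bigr)
\]
is the total expected capital when each strategy is credited with the maximal
value $2$ outside $G_{i,n}$. We have $\Lambda_0=0$. For $n\ge1$ and
$N_n=1+\max S_n$ we ensure that
\begin{gather}
\Lambda_n<\tfrac12-2^{-n-1},\label{eq:R1}\\
\K(X\uh N_n)\le N_n-g(N_n)-n\qquad\text{for all }X\in E_n.\label{eq:R2}
\end{gather}

\emph{The set of positions.} Consider stage $n$ and write $\nu=\nu_{n-1}$. By
Lemma~\ref{lem:fair}, $\int Z_n\,d\nu=2^{-n-2}$. Thus
\begin{equation}\label{eq:before}
\sum_{i=1}^n\Bigl(2-\int_{G_{i,n-1}}(2-Z_i)\,d\nu\Bigr)=\Lambda_{n-1}+2^{-n-2}.
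\end{equation}
Let $\varepsilon=2^{-n-3}/(6n)$. Since $\nu$ is at most a constant multiple of
$\mu$, Lemma~\ref{lem:pool} gives $\eta$ and an algorithm $S(\cdot)$, with
outputs above all earlier sets, for which both error events have $\nu$-measure
at most $\varepsilon$ for each $i\le n$.

Let $D$ be a large parameter, to be fixed below. Put $M=2^D$, $S=S(M^4)$ and
$\theta=Me^{-\eta M^2}$. We take $D$ so large that $4n\theta<2^{-n-3}$. For
$i\le n$ define
\begin{align*}
P_i&=\{\varphi_i>0,\ u_{i,S}\ge\eta\},\\
R_i^t&=\{X:b_i\text{ visits all of }S_i\cup\dots\cup S_{n-1}\cup S
\text{ within $t$ moves on }X\},
\end{align*}
and $R_i=\bigcup_tR_i^t$. The sets $P_i$ and $R_i$ are disjoint, and both will
be contained in $G_{i,n}$ once we set $S_n=S$. A sequence in
$G_{i,n-1}\setminus(P_i\cup R_i)$ belongs to one of the two error events, so
this set has $\nu$-measure at most~$2\varepsilon$.

Let $j$ be the integer with
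$j\varepsilon<\sum_i\nu(R_i)\le(j+1)\varepsilon$, so that
$-1\le j\le n/\varepsilon$. Let $t$ be least with
$\sum_i\nu(R_i^t)>j\varepsilon$. Then
$\sum_i\nu(R_i\setminus R_i^t)\le\varepsilon$, and since $0\le2-Z_i\le2$,
\begin{equation}\label{eq:cover}
\sum_{i\le n}\int_{P_i\cup R_i^t}(2-Z_i)\,d\nu\ \ge\
\sum_{i\le n}\int_{G_{i,n-1}}(2-Z_i)\,d\nu-6n\varepsilon .
\end{equation}

\emph{The residue.} For $y<M$ let $E^y$ be the constraint given by $S$, $M$
and~$y$, and let $\nu^y$ be $\nu$ conditioned on~$E^y$. The bits in $S$ are fair
and independent of all other bits under~$\nu$. By Lemma~\ref{lem:mod},
$0<\nu(E^y)=\mu(E^y)\le(1+\theta)/M$.

Split $P_i$ according to the set $J$ of positions in $S$ that $b_i$ leaves
unvisited; here $|J|\ge\eta M^4$. Each part, and the function $Z_i$ on it, is
invariant under changes of the bits in~$J$. Integrating over these bits first
and applying Lemma~\ref{lem:mod}, we obtain for every~$y$
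\begin{equation}\label{eq:P}
\int_{P_i}(2-Z_i)\,d\nu^y\ \ge\ \frac{1-\theta}{1+\theta}\int_{P_i}(2-Z_i)\,d\nu
\ \ge\ \int_{P_i}(2-Z_i)\,d\nu-4\theta .
\end{equation}

On $R_i^t$, no constrained position is bet on after move~$t$: those in
$S_1\cup\dots\cup S_{i-1}$ are exempt by the capping, and the others have been
visited. By Lemma~\ref{lem:fair},
$\int_{R_i^t}(2-Z_i)\,d\nu^y=\int_{R_i^t}(2-Z_i^t)\,d\nu^y$, which is a rational
number computable from $S$, $M$, $t$ and~$y$. As $\nu$ is a convex combination
of the $\nu^y$, the least $y$ that maximizes the sum of these numbers over
$i\le n$ satisfies
\begin{equation}\label{eq:R}
\sum_{i\le n}\int_{R_i^t}(2-Z_i)\,d\nu^y\ \ge\
\sum_{i\le n}\int_{R_i^t}(2-Z_i)\,d\nu .
\end{equation}
Take $S_n=S$ and $E_n=E^y$ for this~$y$. Combining
\eqref{eq:before}--\eqref{eq:R} gives
\[
\Lambda_n\le\Lambda_{n-1}+2^{-n-2}+6n\varepsilon+4n\theta
<\Lambda_{n-1}+2^{-n-1}.
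\]
So \eqref{eq:R1} holds for every sufficiently large~$D$.

\emph{The choice of $D$.} The number $N(D)=1+\max S(2^{4D})$ is computable
from~$D$. The constraint $E^y$ is computable from $D$, $j$ and finitely many
data independent of~$D$, and $j$ is bounded independently of~$D$. At most
$2^{N(D)-D+1}$ strings of length $N(D)$ satisfy the constraint. Hence, for all
large $D$ and all $X\in E^y$,
\[
\K(X\uh N(D))\le N(D)-D+2\log D+O(1)\le N(D)-D/2 .
\]
There are arbitrarily large $D$ with $g(N(D))+n\le D/2$. Otherwise, for a
suitable~$D_0$, the function
\[
h(x)=\max\bigl(\{0\}\cup
\{\lfloor D/2\rfloor-n: D_0\le D\le x,\ N(D)\le x\}\bigr)
\]
would be a computable order below the non-decreasing function~$g$. Choosing such
a $D$ gives~\eqref{eq:R2} and ends the stage.

\emph{The sequence.} Let $\nu_\infty$ be the measure under which the bits in
each $S_n$ are uniformly distributed subject to~$E_n$, independently for
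different~$n$, and all other bits are fair and independent. On each clopen set
it agrees with $\nu_n$ for all large~$n$. Let $U_i$ be the open set on which the
capped version of $b_i$ ever exceeds~$1$, and let $U=\bigcup_iU_i$. Then
\[
\nu_n(U_1\cup\dots\cup U_n)\le\sum_{i\le n}\int Z_i\,d\nu_n\le\Lambda_n<\tfrac12 .
\]
By compactness every clopen subset of $U$ is covered by finitely many $U_i$, so
$\nu_\infty(U)\le1/2$. Hence $\bigcap_nE_n\setminus U$ is non-empty. Its members
are in \KLR, and by~\eqref{eq:R2} they are as required. \qed
\end{proof}

\subsection{The class \KLR\ in the arithmetical hierarchy}

The case $g=0$ of Theorem~\ref{thm:upper} is the separation of Liu and Meng. We
now show that no $\Delta^0_2$ sequence witnesses it, and in particular no
left-c.e.\ one. The proof uses the argument by which Miller and
Martin~\cite{MM} showed that non-computable $\Delta^0_2$ degrees are
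hyperimmune, together with the well-known fact that a sequence in \KLR\ is not
autoreducible.

\begin{theorem}\label{thm:delta2}
Every $\Delta^0_2$ sequence in \KLR\ is Martin-L\"of random.
\end{theorem}

\begin{proof}
Let $A\in\KLR$ be the limit of a computable sequence $(A_t)$. For a string $v$
let $c(v)$ be the least $t\ge|v|$ such that $v$ is a prefix of~$A_t$. This
function is partial computable and is defined on all prefixes of~$A$.

Suppose that $A$ lies in every level of a Martin-L\"of test $(O_e)$, where
$\mu(O_e)\le2^{-e}$, with increasing clopen approximations $O_e[t]$. Let
$V_e[t]$ be the closure of $O_{3e}[t]$ under changes of the first $e$ bits. Then
$\mu(V_e[t])\le4^{-e}$. Let $T(e)$ be the least $t$ with $A\in V_e[t]$. It can
be computed from $A$ without reading any position below~$e$.

\emph{Case 1: $c(A\uh e)\ge T(e)$ for infinitely many $e$.} Put $d_e(w)=2^{-e}$
for $|w|\le e$. For $|w|>e$ put
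\[
d_e(w)=2^{-e}+2^e\bigl(\mu(V\mid[w])-\mu(V)\bigr),
\qquad\text{where }V=V_e[c(w\uh e)].
\]
As $V$ does not depend on the first $e$ bits and $\mu(V)\le4^{-e}$, each $d_e$
is a non-negative martingale. The sum $d=\sum_ed_e$ is a partial computable
martingale, because the terms with $e\ge|w|$ add up to $2^{1-|w|}$, and it is
defined along~$A$. If $c(A\uh e)\ge T(e)$, then $d_e(A\uh n)\ge2^e$ for all
large~$n$. So $d$ succeeds on $A$, a contradiction.

\emph{Case 2: $c(A\uh e)<T(e)$ for all $e\ge e_0$.} Given a position $a$, search
for $e>\max(a,e_0)$ such that $A_t(a)$ has the same value for all
$t\in[e,T(e)]$. The search ends because $A_t(a)$ converges, and it never reads
position~$a$. The interval $[e,T(e)]$ contains $c(A\uh e)$, so the common value
is~$A(a)$. A strategy can therefore pick a position $a$ above all visited ones,
carry out the search without betting, stake everything on $A(a)$, and repeat. It
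succeeds on~$A$, again a contradiction. \qed
\end{proof}

In the other direction, Kjos-Hanssen~\cite{KH} obtained a measure concentrated
on $\KLR\setminus\MLR$ that is computable from $\emptyset^{(4)}$, and a member
of this class computable from~$\emptyset^{(5)}$. Our construction saves two
jumps in both statements.

\begin{theorem}\label{thm:jump}
Some $\emptyset''$-computable probability measure is concentrated on
$\KLR\setminus\MLR$, and some member of this class is computable
from~$\emptyset'''$.
\end{theorem}

\begin{proof}
We carry out the construction of Section~\ref{sec:build} for $g=0$ with
oracle~$\emptyset''$, which can list indices for the strategies~$b_i$. Say that
an oracle computes a function in $L^2(\mu)$ if it computes rational step
functions approximating it to any given precision. Given the indices and capping
parameters, $\emptyset'$ computes $u_{i,a}$, a decreasing limit of indicators of
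clopen sets. It also computes $Z_i$, since
$\int(Z_i-Z_i^t)^2\,d\mu=\int Z_i^2\,d\mu-\int(Z_i^t)^2\,d\mu$ and the last
integral is computable and non-decreasing in~$t$.

Let $m_z^l$ be the infimum of $\sum_{i\le l}2^{-i}\int f_i^2\,d\mu$ over finite
rational convex combinations $f$ of the $u_a$ with $a\ge z$. Given indices for
$b_1,\dots,b_l$, it is approximable from above, uniformly in~$z$. So
$\emptyset''$ computes $m_z^l$ and $\sup_zm_z^l$. These differ from $m_z$ and
$m$ by at most $2^{-l}$, so $\emptyset''$ computes $m_z$ and~$m$. For any
$\delta$ it can then find $z$ and $f$ as in~\eqref{eq:near}. Thus it computes
the $\varphi_i$, uniformly in~$i$.

Given constraints $E_1,\dots,E_n$, the density of $\nu_n$ is a known rational
step function. The indicator of $G_{i,n}$ is the increasing limit of
$\max(\min(t\varphi_i,1),\chi_t)$, where $\chi_t$ indicates that $b_i$ visits
all of $S_i\cup\dots\cup S_n$ within $t$ moves. Hence $\Lambda_n$ is
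approximable from above relative to~$\emptyset''$, and \eqref{eq:R1} is a
$\emptyset''$-c.e.\ condition on the constraints. Condition~\eqref{eq:R2} is
c.e. The proof of Theorem~\ref{thm:upper} shows that any finite sequence of
constraints satisfying both conditions can be extended. So $\emptyset''$ finds
an infinite such sequence by search, and computes~$\nu_\infty$.

By~\eqref{eq:R2}, no member of $\bigcap_nE_n$ is in \MLR. We have
$\nu_\infty(\KLR)\ge1/2$, and \KLR\ is invariant under finite changes. So
$\nu_\infty(\KLR)=1$ by Kolmogorov's zero-one law. Finally,
$\bigcap_nE_n\setminus U$ is a non-empty $\Pi^0_1$ class relative
to~$\emptyset''$, and its leftmost member is computable from~$\emptyset'''$.
\qed
\end{proof}

We do not know whether $\KLR\setminus\MLR$ has a member computable
from~$\emptyset''$.

\section{The resulting classification}

\begin{theorem}\label{thm:main}
\begin{enumerate}
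\item For non-decreasing $g:\N\to\N$, the bound $\K(A\uh n)\ge n-g(n)-O(1)$
holds for all $A\in\KLR$ if and only if $g\ge h$ for some computable order~$h$.
\item $\MLR\subsetneq\KLR\subsetneq\PIR$. Among the eight classes of
Figure~\ref{fig:known}, the only inclusions are those shown there and their
consequences by transitivity.
\item The classes \MLR\ and \KLR\ have the same $\Delta^0_2$ members, but not
the same $\Delta^0_4$ members.
\end{enumerate}
\end{theorem}

\begin{proof}
Part 1 combines Theorems~\ref{thm:lower} and~\ref{thm:upper}, and part 3
combines Theorems~\ref{thm:delta2} and~\ref{thm:jump}. In part 2, the first
strict inclusion, due to Liu and Meng, is the case $g=0$ of part~1. For the
second, the sequence given by Theorem~\ref{thm:pir} for
$h(n)=\lfloor\log(n+1)\rfloor$ violates the bound of Theorem~\ref{thm:lower} for
the order $\lfloor n/2\rfloor$. All six non-adaptive classes contain \PIR, so
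none of them is contained in \KLR\ or \MLR. That there are no further inclusions
among these six is the main theorem of~\cite{BHKM}. \qed
\end{proof}

Figure~\ref{fig:bounds} shows the complexity bounds that separate the three
smallest classes. The lower bound in its first row is~\eqref{eq:tir}.

\begin{figure}[h]
\centering
\fbox{\small\begin{tabular}{c|l|l}
 & \ every member, almost all $n$ & \ some member, infinitely many $n$\\ \hline
\PIR\ & \ $\C(A\uh n)\ge\log n-3\log\log n-O(1)$\ \ &
  \ $\C(A\uh n)\le\log n+h(n)$\\
\vsub & & \ for any given order $h$\\
\KLR\ & \ $\K(A\uh n)>n-h(n)$ & \ $\K(A\uh n)\le n-g(n)$ for any given\\
\vsub & \ for all computable orders $h$ & \ order $g$ above no computable order\\
\MLR\ & \ $\K(A\uh n)\ge n-O(1)$ &
\end{tabular}}
\caption{Initial segment complexity in the three smallest classes}
\label{fig:bounds}
\end{figure}

\end{document}
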